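\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bigO}{\mathcal{O}}
\numberwithin{equation}{section}

\begin{document}
\title{A universal lower bound for the global rigidity \\ of bulk and edge point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the point processes of unitary random matrix theory are, to leading order, the most rigid members of a large class. Consider a strongly Rayleigh point process on the line, for example a determinantal process with a Hermitian kernel, which is stationary or stochastically increasing under translations. We prove that its points satisfy $\limsup|\mu(x_k)-k|/\log k\geq 1/\pi$ almost surely, for every increasing function $\mu$. No kernel formula and no asymptotic information are required. The constant is optimal: it matches the upper bound of Charlier and Claeys for the Airy and Bessel processes.

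In the stationary case, we also prove that the number variance, the exponential moments and the discrepancy are asymptotically at least those of the sine process, and that equality for one of the three forces equality for the others. On the circle, no rotation invariant strongly Rayleigh ensemble has a smaller rigidity constant than the CUE.
\end{abstract}

\noindent
{\small{\sc AMS Subject Classification (2020)}: 60G55, 60B20, 60G70, 60E15.}

\noindent
{\small{\sc Keywords}: Rigidity, Exponential moments, Strongly Rayleigh measures, Determinantal point processes, Number variance, Random matrix theory.}

\section{Introduction and statement of results}

Eigenvalues of random matrices stay very close to deterministic locations. For the eigenangles $0<\theta_1\leq\dots\leq\theta_n\leq 2\pi$ of the Circular Unitary Ensemble (CUE), Arguin, Belius and Bourgade \cite{ABB} proved that, in probability,
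\begin{equation}\label{CUE}
\frac{n}{\log n}\max_{j}\Big|\theta_j-\frac{2\pi j}{n}\Big|\to 2 .
\end{equation}
The largest deviation is thus $\frac1\pi\log n$ mean spacings. Sharp results of this type are known for the sine $\beta$-process \cite{HP}, for unitary invariant ensembles \cite{CFLW}, and for Wigner matrices and $\beta$-ensembles \cite{BLZ}. For circular $\beta$-ensembles, the extremes are understood far beyond the leading order \cite{CMN,PZ,LNPZ}.

Charlier and Claeys \cite{CC} found a general mechanism for upper bounds. Let $x_1\leq x_2\leq\cdots$ be the points of a process $X$ on $\R$, and let $N(s)$ be the number of points $\leq s$. Their hypothesis \cite[Assumptions 1.1]{CC} is that, for some $a>0$, all large $s$, and all $\gamma$ in a neighborhood of $[-\sqrt{2/a},\sqrt{2/a}]$,
\[
\E\big[e^{-\gamma N(s)}\big]\leq C e^{-\gamma\mu(s)+\frac{\gamma^2}{2}\sigma^2(s)},\qquad\text{where }\ \sigma^2(\mu^{-1}(k))\sim a\log k,
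\]
together with regularity conditions on $\mu$ and $\sigma$. It follows from \cite[Theorem 1.2]{CC} that, almost surely,
\begin{equation}\label{CCbound}
\limsup_{k\to\infty}\frac{|\mu(x_k)-k|}{\log k}\leq\sqrt{2a}.
\end{equation}
In each of their four examples $a=\frac{1}{2\pi^2}$, so that the constant is again $\frac1\pi$. They expected it to be sharp, and pointed out that lower bounds call for finer information on the process \cite[Remark 1.3]{CC}. Indeed, the lower bounds cited above all rest on a detailed analysis of particular models.

In this paper we show that $\frac1\pi$ is a lower bound for a structural reason. It is forced by negative dependence, by a weak form of translation invariance, and by the fact that counting functions take integer values.

\paragraph{General rigidity theorem.}
A random vector $\eta=(\eta_1,\dots,\eta_L)$ with entries in $\{0,1,2,\dots\}$ is \textit{strongly Rayleigh} if $\E\prod_n z_n^{\eta_n}$ is a locally uniform limit on $\mathbb C^L$ of probability generating polynomials without zeros in $\{\im z_1>0,\dots,\im z_L>0\}$. This notion is due to Borcea, Br\"and\'en and Liggett \cite{BBL}; the version for unbounded entries is called t-stability in \cite{LV}. We call a point process strongly Rayleigh if its counts in any finite family of disjoint bounded intervals form such a vector.

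Every determinantal process with a locally trace class Hermitian kernel $0\leq\mathbb K\leq 1$ is strongly Rayleigh. Indeed, its generating functions have the form $\det(A_0+\sum_n z_nA_n)$ with $A_n\geq0$, see \cite{BBL}. The class also contains many non-determinantal processes: it is preserved by independent superposition and, on a lattice, by symmetric exclusion and by independent motion of the particles \cite{BBL,LV}.

\begin{assumptions}\label{ass}
The point process $X$ is locally finite and almost surely has a smallest point. Moreover:
\begin{enumerate}
\item[(1)] $X$ is strongly Rayleigh.
\item[(2)] There is $s_0\in\R$ such that $m(s):=\E[N(s)-N(s_0)]$ is not identically zero for $s>s_0$, and such that, for each $t\geq0$, the restriction of $X$ to $(s_0,\infty)$ is stochastically dominated by that of $X-t$.
\end{enumerate}
\end{assumptions}

Condition (2) holds for a nonzero stationary process restricted to a half-line. We will see that it also holds at soft and hard edges.

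\begin{theorem}\label{thm:main}{\bf (Universal lower bound)}
Suppose that $X$ satisfies Assumptions \ref{ass}. For every nondecreasing function $\mu:\R\to\R$, almost surely,
\begin{equation}\label{main}
\limsup_{k\to\infty}\frac{|\mu(x_k)-k|}{\log k}\geq\frac1\pi .
\end{equation}
The function $m$ is convex on $(s_0,\infty)$. If its right derivative satisfies $\log m'(s)\leq m(s)^{o(1)}$ as $s\to+\infty$, then almost surely also
\begin{equation}\label{main2}
\liminf_{n\to\infty}\frac{1}{\log n}\max_{k\leq n}|\mu(x_k)-k|\geq\frac1\pi .
\end{equation}
\end{theorem}

\paragraph{Global rigidity for soft and hard edge processes.}
Since $\mu$ is arbitrary, \eqref{main} only requires Assumptions \ref{ass} to hold after an increasing change of variable. A comparison with \eqref{CCbound} gives the following.

\begin{corollary}\label{cor}
Suppose that $X$ satisfies \cite[Assumptions 1.1]{CC} and, after an increasing change of variable, Assumptions \ref{ass}. Then $a\geq\frac{1}{2\pi^2}$. If $a=\frac1{2\pi^2}$, then \eqref{CCbound} is almost surely an equality.
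\end{corollary}

For locally trace class kernels $0\leq\mathbb K_1\leq\mathbb K_2\leq1$, the first determinantal process is stochastically dominated by the second \cite{Goldman,Lyons}. Hence condition (2) holds for every nonzero determinantal process with a kernel of the form
\[
\mathbb K(x,y)=\int_0^\infty\phi(x-u)\overline{\phi(y-u)}\,du ,
\]
whatever the function $\phi$ is. The reflected Airy process corresponds to $\phi(x)=\mathrm{Ai}(-x)$. The logarithm of the Bessel process corresponds to $\phi(x)=\frac12e^{x/2}J_\alpha(e^{x/2})$. Thus the upper bounds of \cite{CC} for these two processes are sharp, and the constant in Theorem \ref{thm:main} cannot be improved.

\paragraph{Exponential moments and rigidity for stationary processes.}
Let the law of $X$ be invariant under translation by $1$. Let $\eta_n$ be the number of points in $(n-1,n]$, let $\rho=\E\eta_1$, and for integers $n\geq0$ set
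\[
h(n)=\eta_1+\dots+\eta_n-\rho n,\qquad D(n)=\max_{0\leq x,y\leq n}|h(y)-h(x)|.
\]
We assume that $\rho\notin\Z$. For a nonzero stationary process on $\R$, this can always be arranged by rescaling. It also holds for every nontrivial stationary subset of $\Z$.

\begin{theorem}\label{thm:stat}{\bf (The sine process is extremal)}
Let $X$ be strongly Rayleigh and invariant in law under translation by $1$, with $\rho\notin\Z$. Then
\[
\liminf_{n\to\infty}\frac{\Var h(n)}{\log n}\geq\frac1{\pi^2},\qquad
\liminf_{n\to\infty}\frac{\log\E e^{\gamma h(n)}}{\log n}\geq\frac{\gamma^2}{2\pi^2}\quad(\gamma\in\R),
\]
and $\liminf_{n\to\infty}D(n)/\log n\geq\frac2\pi$ almost surely. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Var h(n)/\log n\to\frac1{\pi^2}$;
\item[(b)] $\log\E e^{\gamma h(n)}/\log n\to\frac{\gamma^2}{2\pi^2}$ for every $\gamma\in\R$;
\item[(c)] $D(n)/\log n\to\frac2\pi$ almost surely.
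\end{enumerate}
\end{theorem}

Statement (a) is the Dyson--Mehta law for the sine process. In our class, this single variance computation therefore implies optimal global rigidity, with both its upper and its lower bound. The corresponding lower bound on the circle should be compared with \eqref{CUE}.

\begin{theorem}\label{thm:circle}{\bf (The CUE is extremal)}
For every $\epsilon>0$ there are $c>0$ and $n_0$ with the following property. Every rotation invariant strongly Rayleigh process with exactly $n\geq n_0$ points $0<\theta_1\leq\dots\leq\theta_n\leq2\pi$ satisfies
\[
\PP\Big(\min_{\varphi\in\R}\max_j\Big|\theta_j-\frac{2\pi j}{n}-\varphi\Big|\leq(2-\epsilon)\frac{\log n}{n}\Big)\leq e^{-n^c}.
\]
\end{theorem}

\begin{remark}
The closest earlier results that we know of concern the variance. Soshnikov \cite{Soshnikov} observed, using the explicit two-point function, that $\frac1{\pi^2}\log n$ is the slowest growth among translation invariant Hermitian kernels. Aizenman, Goldstein and Lebowitz \cite{AGL} showed that bounded fluctuations force a stationary process on the line to have a periodic component.
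\end{remark}

\begin{remark}
The hypotheses cannot be dropped. A randomly shifted lattice is stationary and has bounded deviations. The process with one independent uniform point in each interval $(n-1,n]$ is strongly Rayleigh and has bounded deviations, but it violates (2) and has $\rho=1$. Our results concern the leading order only. We make no claim about the Wright's generalized Bessel and Meijer-$\mathrm G$ processes of \cite{CC}, whose kernels are in general not Hermitian.
\end{remark}

\paragraph{Outline of the proofs.}
All lower bounds for maximal deviations come from the following finite statement.

\begin{theorem}\label{thm:finite}
Fix $\delta,\epsilon>0$ and a compact interval $Q\subset(0,\infty)\setminus\Z$. For all $L\geq L_0(\delta,\epsilon,Q)$ the following holds. Let $(\eta_1,\dots,\eta_L)$ be strongly Rayleigh, with
\begin{equation}\label{hyp}
\E\eta_n\in Q\ \text{ for all }n,\qquad d_{\rm TV}\big((\eta_1,\dots,\eta_{L-1}),(\eta_2,\dots,\eta_L)\big)\leq L^{-\delta},
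\end{equation}
and let $\mu_1,\dots,\mu_L\in\R$. Then, for at least one choice of sign,
\[
\PP\Big(\max_{I}\ \pm\sum_{n\in I}(\eta_n-\mu_n)\geq\Big(\frac2\pi-\epsilon\Big)\log L\Big)\geq L^{-\epsilon},
\]
where $I$ ranges over the intervals in $\{1,\dots,L\}$.
\end{theorem}

Let $H$ be the centered linear statistic of a trapezoid of height one whose ramps have widths $\ell$ and $R\ell$. Since counts are integers, $e^{2\pi iH}$ depends only on the points in the two ramps. In Section \ref{sec:trap} we show that its expectation is at most $R^{-1+o(1)}$ in modulus, even after an exponential tilt by $e^{sH}$. If $H$ were Gaussian, this would force $\Var H\geq\frac{1-o(1)}{2\pi^2}\log R$. In Section \ref{sec:var} we prove an inequality which gives the same conclusion without Gaussianity, and under every tilt. In Section \ref{sec:finite} we arrange trapezoids in a tree and apply a second moment argument. Theorems \ref{thm:main}, \ref{thm:stat} and \ref{thm:circle} are deduced in Section \ref{sec:end}.

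Several ingredients have precedents. The observable $e^{2\pi iH}$ is a classical analogue of the twist operator of Lieb, Schultz and Mattis \cite{LSM}, and $\rho\notin\Z$ is the filling condition of \cite{YOA}. Michelen and Sahasrabudhe \cite{MS} derived other variance lower bounds from zero-free regions by potential theory. The covariance bound \eqref{newman} is an inequality of Newman \cite{Newman}. The second moment argument with finitely many levels follows Kistler \cite{Kistler} and \cite{ABB}.

\section{Exponential moments and a variance inequality}\label{sec:var}

Let $\eta=(\eta_1,\dots,\eta_L)$ be strongly Rayleigh. For a function $f$ on $\{1,\dots,L\}$ we write
\[
H(f)=\sum_nf(n)(\eta_n-\E\eta_n),
\]
and $H(I)=H(1_I)$. For real $f$ we set
\[
\Lambda(f)=\log\E e^{H(f)}\geq0,\qquad \Lambda_f(\gamma)=\Lambda(\gamma f),\qquad v_f=\Var H(f).
\]
The symbols $\PP_f,\E_f,\Cov_f$ refer to the tilted measure $e^{H(f)-\Lambda(f)}d\PP$.

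We use three facts from \cite{BBL} and \cite[Section 3]{LV}. First, marginals of strongly Rayleigh vectors are strongly Rayleigh. Second, each coordinate is distributed as a sum of independent Bernoulli and Poisson variables. Third, strongly Rayleigh vectors are \textit{negatively associated}: increasing functions of disjoint sets of coordinates have nonpositive covariance.

A tilt multiplies the variables $z_n$ by positive constants, so every $\PP_f$ is negatively associated as well. In particular, if $g,g'$ have disjoint supports and are both nonnegative or both nonpositive, then
\begin{equation}\label{submod}
\Lambda(f+g+g')+\Lambda(f)\leq\Lambda(f+g)+\Lambda(f+g').
\end{equation}

Let $q(s)=\frac{1}{4\cosh^2(s/2)}$. This is a probability density, and $|q'|\leq q$.

\begin{lemma}\label{lem:key}
Let $0\leq f\leq1$. Let $T:\R\to[0,\infty)$ be bounded and measurable, and suppose that $|\E_{sf}\,e^{2\pi iH(f)}|\leq e^{-T(s)}$ for all $s\in\R$. Then
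\[
\Lambda_f''(\gamma)=\frac{1}{2\pi^2}(q*q*T)(\gamma)+r(\gamma),
\]
where $0\leq r(\gamma)\leq e^{|\gamma-\gamma'|}r(\gamma')$ for all $\gamma,\gamma'\in\R$.
\end{lemma}

\begin{proof}
Suppose first that $\eta$ takes finitely many values, and let $M(\gamma)=\E e^{\gamma H(f)}$. If $0<\im\gamma<\pi$, then $e^{\gamma f(n)}$ lies in the upper half plane whenever $f(n)\neq0$. So $M(\gamma)\neq0$. By symmetry and positivity on $\R$, $M$ has no zeros in $|\im\gamma|<\pi$.

Fix $b\in(0,\pi)$. As $\re\gamma\to\pm\infty$, a single exponential dominates $M$. Hence $M(\re\gamma)/M(\gamma)$ and $M'/M$ are bounded on $|\im\gamma|\leq b$. Since $|M(\gamma)|\leq M(\re\gamma)$ everywhere, the function
\[
\Theta(\gamma)=\frac{M(\gamma+ib)}{M(\gamma-ib)}
\]
is analytic and bounded on the strip $0\leq\im\gamma\leq b$. For real $s$,
\[
|\Theta(s)|=1,\qquad|\Theta(s+ib)|=|\E_{sf}\,e^{2ibH(f)}|\leq1 .
\]
Set $T_b(s)=\min\{T(s),-\log|\Theta(s+ib)|\}$. The Poisson kernel of the upper side of the strip is
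\[
P(s,y)=\frac{1}{2b}\,\frac{\sin(\pi y/b)}{\cosh(\pi s/b)+\cos(\pi y/b)}.
\]
It satisfies $\partial_yP(s,0)=q_b(s)/b$, where $q_b(s)=\frac\pi bq(\frac{\pi s}{b})$. By subharmonicity,
\[
\log|\Theta(s+iy)|\leq-\int_\R P(s-t,y)T_b(t)\,dt .
\]
We divide by $y$ and let $y\to0$. With $w(s)=\im(M'/M)(s+ib)$, the left-hand side tends to $-2w(s)$, so that
\[
w\geq\frac{1}{2b}\,q_b*T_b .
\]
Next, $\im(M'/M)$ is bounded and harmonic in the same strip, and vanishes on $\R$. It is therefore the Poisson integral of $w$. Its normal derivative on $\R$ is $\Lambda_f''$, whence $\Lambda_f''=\frac1bq_b*w$. Consequently
\[
r_b:=\Lambda_f''-\frac{1}{2b^2}\,q_b*q_b*T_b
\]
is the convolution of $q_b$ with a nonnegative function. This gives $0\leq r_b(\gamma)\leq e^{\pi|\gamma-\gamma'|/b}r_b(\gamma')$.

In general, we apply this to the approximating laws from the definition of the strong Rayleigh property, along a sequence $b\uparrow\pi$. The functions $M$ converge locally uniformly, $T_b\to T$ pointwise and boundedly, and $q_b\to q$ in $L^1$. Thus $r_b\to r$ pointwise.
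\end{proof}

The choice $T=0$ gives $e^{-|\gamma|}v_f\leq\Lambda_f''(\gamma)\leq e^{|\gamma|}v_f$ for $0\leq f\leq1$. After two integrations,
\begin{equation}\label{harnack}
\tfrac{\gamma^2}{2}e^{-|\gamma|}v_f\leq\Lambda_f(\gamma)\leq\min\big\{1,\tfrac{\gamma^2}{2}\big\}e^{|\gamma|}v_f .
\end{equation}
This is already enough to handle intervals with a large variance.

\begin{lemma}\label{lem:large}
Let $\epsilon\in(0,1]$ and $v=\Var H(I)\geq\log L$. If $L\geq L_0(\epsilon)$, then for both signs
\[
\PP\Big(\pm H(I)\geq\tfrac1{14}\sqrt{\epsilon v\log L}\Big)\geq L^{-\epsilon}.
\]
\end{lemma}

\begin{proof}
Define $\gamma\in(0,\frac12)$ by $\gamma^2v=\frac\epsilon7\log L$, and let $Y=e^{\pm\gamma H(I)}$. By \eqref{harnack}, $\E Y\geq e^{\gamma^2v/4}$ and $\E Y^2\leq e^{6\gamma^2v}$. The Paley--Zygmund inequality gives $\PP(Y\geq\frac12\E Y)\geq\frac14L^{-6\epsilon/7}$. For large $L$, this event implies $\pm H(I)\geq\gamma v/5$.
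\end{proof}

\section{Exponential moments of trapezoids}\label{sec:trap}

In this section and the next, we assume \eqref{hyp} and that, for some constant $V_0$,
\begin{equation}\label{V0}
\Var H(I)\leq V_0\log L\qquad\text{for all intervals }I .
\end{equation}
We fix $\epsilon\in(0,\frac1{10}]$ and $\Gamma\geq8$. We then choose $S>\Gamma$ and an integer $K\geq1$ such that
\begin{equation}\label{params}
\int_{|s|>S-\Gamma}(q*q)(s)\,ds<\frac\epsilon2,\qquad \frac{\delta(K+3)}{2}\geq e^{2S+\Gamma}+1 .
\end{equation}
Let $R$ be the largest power of $2$ with $R^{K+3}\leq L$, and set
\[
\sigma_0^2=\frac{\log R}{2\pi^2},\qquad\sigma_\epsilon^2=(1-\epsilon)\sigma_0^2 .
\]
All $\bigO$ and $o$ terms refer to $L\to\infty$ and depend only on $Q,\delta,V_0,\epsilon,\Gamma,S,K$.

\paragraph{A priori bounds.}
Let $D=\max_I|H(I)|$. We extend test functions by zero to $\Z$ and write $\|f\|=\sum_n|f(n)-f(n-1)|$, so that $|H(f)|\leq\|f\|D$. By \eqref{harnack} and \eqref{V0}, $\E e^{\lambda D}\leq2L^2\exp(e^\lambda V_0\log L)$ for $\lambda>0$. Hence, for real $G$ with $\|G\|=\bigO(1)$ and fixed $p$,
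\begin{equation}\label{apriori}
\E_Ge^{D}\leq\E e^{(\|G\|+1)D}=L^{\bigO(1)},\qquad\E_GD^p=\bigO(\log^pL).
\end{equation}

\paragraph{Trapezoids.}
For integers $y$ and $\ell\geq1$, define the ramp
\[
u_{y,\ell}(n)=\min\Big\{1,\max\Big\{0,\frac{n-y}{\ell}\Big\}\Big\}.
\]
A \textit{trapezoid} is a function $u_{y,\ell}-u_{y',\ell'}$ with $y+\ell\leq y'$. It is the average of the indicators of $(x,x']$ over $y\leq x<y+\ell$ and $y'\leq x'<y'+\ell'$. In particular its variance is at most $V_0\log L$. We call a trapezoid $f$ \textit{regular} if, for all $|\gamma|\leq\Gamma$,
\begin{equation}\label{regular}
\sigma_\epsilon^2+\tfrac12e^{-\Gamma}(v_f-\sigma_0^2)_+\leq\Lambda_f''(\gamma)\leq\sigma_0^2+2e^{\Gamma}(v_f-\sigma_\epsilon^2).
\end{equation}

Let $R\leq\ell\leq L/R^2$, and let $A\subset[\frac L4,\frac{3L}4]$ be an interval of at least $\frac L4$ integers. For $y\in A$, set
\[
f_y=u_{y-2R\ell,R\ell}-u_{y-\ell,\ell},\qquad J_y=(y-2R\ell,y-R\ell],\qquad I_y=(y-\ell,y].
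\]
Outside $I_y\cup J_y$, the function $f_y$ takes only the values $0$ and $1$. Moreover,
\begin{equation}\label{shift}
f_{y+1}-f_y=\frac1\ell1_{I_y}-\frac1{R\ell}1_{J_y}.
\end{equation}

\begin{proposition}\label{prop:reg}
The trapezoid $f_y$ is regular for a fraction $1-o(1)$ of the $y\in A$.
\end{proposition}

Our hypotheses are preserved when the order of the coordinates is reversed, so the same holds for the mirror images of the $f_y$. The proof needs two lemmas. The first one says that the two ramps are weakly correlated at most locations. It does not use \eqref{hyp}.

\begin{lemma}\label{lem:ward}
Let $C_y(s)=|\Cov_{sf_y}(H(I_y),H(J_y))|$. Uniformly for $|s|\leq S$,
\[
\frac{|s|}{|A|}\sum_{y\in A}C_y(s)=\bigO\Big(\frac{\log^3L}{R}\Big).
\]
\end{lemma}

\begin{proof}
Let $g_y=u_{y-5R\ell/2,\,R\ell/2}-u_{y-R\ell,\,R\ell/2}$. This trapezoid equals $1$ on $J_y$ and $0$ on $I_y$. Negative association gives
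\begin{equation}\label{sign}
C_y(s)\leq-\Cov_{sf_y}(H(I_y),H(g_y)).
\end{equation}
Consider $W(y)=\E_{sf_y}H(g_y)$, which is $\bigO(\log L)$ by \eqref{apriori}. Since $\|g_{y+1}-g_y\|=\bigO(\frac1{R\ell})$, we have
\[
W(y+1)=\E_{sf_{y+1}}H(g_y)+\bigO\Big(\frac{\log L}{R\ell}\Big).
\]
We expand this expectation along the segment from $sf_y$ to $sf_{y+1}$. The second derivative is a third cumulant. As $\|f_{y+1}-f_y\|=\bigO(1/\ell)$, it is $\bigO(\ell^{-2}\log^3L)$ by \eqref{apriori}. In the first derivative, the term of \eqref{shift} involving $J_y$ contributes $\bigO(\frac{\log^2L}{R\ell})$. Using $\ell\geq R$, we obtain
\[
W(y+1)-W(y)=\frac s\ell\Cov_{sf_y}(H(I_y),H(g_y))+\bigO\Big(\frac{\log^3L}{R\ell}\Big).
\]
The average of the left-hand side over $y\in A$ telescopes and is $\bigO(\frac{\log L}{L})$. Since $L\geq R\ell$, the claim follows from \eqref{sign}.
\end{proof}

For a set $U$, write $O_U=\exp\big(2\pi i\sum_{n\in U}f_y(n)\eta_n\big)$.

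\begin{lemma}\label{lem:phase}
If $v_{f_y}\leq2e^\Gamma\log R$ and $|s|\leq S$, then $\E_{sf_y}O_{I_y}=\bigO(\frac{\log L}{R})$.
\end{lemma}

\begin{proof}
The variable $Y=e^{sH(f_y)}O_{I_y}$ is a function of $(\eta_1,\dots,\eta_{L-1})$. Let $Y'$ be the same function evaluated at $(\eta_2,\dots,\eta_L)$. We have
\[
\sum_{n\in I_y}f_y(n)\eta_{n+1}=\sum_{n\in I_y}\Big(f_y(n)+\frac1\ell\Big)\eta_n-\eta_{y-\ell+1},
\]
and the last term is an integer. Therefore $Y'=c\,Ye^{H(\psi)}$, where
\[
\psi=s(f_{y+1}-f_y)+\frac{2\pi i}{\ell}1_{I_y},\qquad c=\exp\sum_n\psi(n)\E\eta_n .
\]
By \eqref{hyp}, $c$ is bounded and has an argument in $2\pi Q$. Since $Q$ contains no integer, $|c-1|$ is bounded away from zero.

We have $\|\psi\|=\bigO(1/\ell)$. By \eqref{apriori} and Jensen's inequality, $\E_Ge^{2|H(\psi)|}=\bigO(1)$ for $G=sf_y$ and for $G=2sf_y$. Together with \eqref{apriori}, this gives
\[
\E|Y'-cY|=\bigO\Big(\frac{\log L}{\ell}\Big)\E|Y|,\qquad\E|Y'|^2=\bigO(\E|Y|^2).
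\]
By \eqref{harnack}, $(\E|Y|^2)^{1/2}\leq R^{e^{2S+\Gamma}}$. We now couple the two vectors in \eqref{hyp} optimally. The Cauchy--Schwarz inequality and \eqref{params} yield
\[
|\E Y'-\E Y|=\bigO\big(L^{-\delta/2}R^{e^{2S+\Gamma}}\big)=\bigO(1/R).
\]
Since $\E|Y|=e^{\Lambda(sf_y)}\geq1$, we conclude that $(c-1)\E Y=\bigO(\frac{\log L}{R})\E|Y|$. This is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
If $v_{f_y}>2e^\Gamma\log R$, then \eqref{regular} follows from Lemma \ref{lem:key} with $T=0$. So we may assume that Lemma \ref{lem:phase} applies.

Let $\xi$ be the real or imaginary part of $O_{I_y}$, and let $\xi'$ be the real or imaginary part of $O_{J_y}$. The functions $2\pi H(I_y)\pm\xi$ and $2\pi H(J_y)\pm\xi'$ are increasing and depend on disjoint sets of coordinates. Adding the resulting covariance inequalities in pairs, we find
\begin{equation}\label{newman}
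|\Cov_{sf_y}(\xi,\xi')|\leq4\pi^2C_y(s).
\end{equation}
Up to a deterministic phase, $e^{2\pi iH(f_y)}$ equals $O_{I_y}O_{J_y}$. Hence, for $|s|\leq S$,
\begin{equation}\label{twist}
|\E_{sf_y}e^{2\pi iH(f_y)}|\leq16\pi^2C_y(s)+\bigO\Big(\frac{\log L}{R}\Big).
\end{equation}

By Lemma \ref{lem:ward} and Markov's inequality, $\int_{-S}^S|s|C_y(s)ds\leq R^{-1}\log^4L$ for a fraction $1-o(1)$ of the $y\in A$. For such $y$, the right-hand side of \eqref{twist} is at most $R^{-1}\log^7L$ on a set $E\subset[-S,S]$ of measure $2S-\bigO(1/\log L)$. We apply Lemma \ref{lem:key} with $T=(\log R-7\log\log L)1_E$. By \eqref{params}, for large $L$,
\[
\sigma_\epsilon^2\leq\frac{1}{2\pi^2}(q*q*T)(\gamma)\leq\sigma_0^2,\qquad|\gamma|\leq\Gamma .
\]
In particular $(v_{f_y}-\sigma_0^2)_+\leq r(0)\leq v_{f_y}-\sigma_\epsilon^2$. Since $e^{-\Gamma}r(0)\leq r(\gamma)\leq e^\Gamma r(0)$, we obtain \eqref{regular}.
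\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

\subsection{A tree of trapezoids}

We use the scales $\ell_j=2^\nu R^{K+1-j}$, $j=0,\dots,K$, where the integer $0\leq\nu<\log_2R$ will be chosen below. Let $B=R/8$ and let $y_0\in[\frac L3,\frac{2L}3]$ be an integer. Given digits $i_1,\dots,i_K\in\{0,\dots,B-1\}$, set
\[
y_j=y_{j-1}+3\ell_{j-1}+8i_j\ell_j,\qquad j=1,\dots,K .
\]
The \textit{right block} of level $j$ and its \textit{cover} are the trapezoids
\[
u_{y_j-2\ell_{j-1},\,\ell_{j-1}}-u_{y_j-\ell_j,\,\ell_j}\qquad\text{and}\qquad u_{y_{j-1},\,\ell_{j-1}}-u_{y_{j-1}+4\ell_{j-1},\,\ell_{j-1}} .
\]
Since $3\ell_{j-1}\leq y_j-y_{j-1}<4\ell_{j-1}$, the following properties hold:
\begin{enumerate}
\item[(i)] the block of level $j$ is supported in $(y_{j-1},y_j)$;
\item[(ii)] its cover equals $1$ on its support and vanishes on $(-\infty,y_{j-1}]$;
\item[(iii)] all blocks of level $>j$ are supported in $(y_j,y_j+8\ell_j)$.
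\end{enumerate}
\textit{Left blocks} and their covers are defined from a second string of digits, by reflection in $y_0$. A \textit{path} is a choice of both strings. There are $B^{2K}$ paths, and each has $2K$ blocks with disjoint supports. Sums $\sum_f$ run over the blocks of a path.

Neighboring blocks of a path face each other with ramps of the same width. We fill each of the $2K-1$ gaps with the complementary trapezoid, which we call a \textit{junction}. The sum of all blocks and junctions of a path is then a single trapezoid $F$, whose ramps have width $\ell_K$. Every cover and every junction has the form
\begin{equation}\label{short}
u_{y,\ell}-u_{y+d,\ell},\qquad\ell\in\{\ell_0,\dots,\ell_{K-1}\},\quad\ell\leq d\leq5\ell .
\end{equation}
A path is \textit{good} if its blocks are regular and if $v_\varphi\leq\log\log L$ for each of its covers and junctions $\varphi$.

\begin{lemma}\label{lem:good}
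For large $L$, one can choose $\nu$ and $y_0$ such that at least half of the paths are good.
\end{lemma}

\begin{proof}
Let $h(x)=H((0,x])$ for $1\leq x\leq L$, and $\hat h(\theta)=\sum_{x=1}^Lh(x)e^{ix\theta}$. The statistic of \eqref{short} is $\frac1\ell\sum_{x=y}^{y+\ell-1}(h(x+d)-h(x))$. As a function of $y$, it is obtained from $h$ by a Fourier multiplier of size $\bigO(\min\{\ell|\theta|,(\ell|\theta|)^{-1}\})$. By Plancherel's identity, the sum of its variances over $y$ is $\bigO(Lw(\ell))$, where
\[
w(\ell)=\frac1L\int_{-\pi}^\pi\min\{\ell|\theta|,(\ell|\theta|)^{-1}\}^2\,\E|\hat h(\theta)|^2d\theta .
\]
The sum of $w(\ell)$ over all powers of $2$ is $\bigO(\frac1L\sum_x\E h(x)^2)=\bigO(\log L)$. The $\log_2R$ choices of $\nu$ give disjoint sets of scales. So one of them satisfies $\sum_jw(\ell_j)=\bigO(1)$, and we fix it.

Now fix the digits and choose $y_0$ uniformly at random. Each cover and each junction has expected variance $\bigO(1)$. By Markov's inequality and Proposition \ref{prop:reg}, the path is good with probability $1-o(1)$. Averaging over the digits gives the result.
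\end{proof}

From now on, $\nu$ and $y_0$ are as in Lemma \ref{lem:good}.

\subsection{Factorization of exponential moments}

\begin{lemma}\label{lem:fact}
Consider a good path, and numbers $s_f$ which all lie in $[0,\Gamma]$ or all lie in $[-\Gamma,0]$. Then
\begin{equation}\label{fact}
0\leq\sum_f\Lambda_f(s_f)-\Lambda\Big(\sum_fs_ff\Big)=\bigO\Big(\frac{\log L}{\log\log L}\Big).
\end{equation}
Moreover, $\Lambda(\gamma F)\geq\sum_f\Lambda_f(\gamma)-o(\log L)$ for $|\gamma|\leq\Gamma$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a cover or a junction of the path, let $\|G\|=\bigO(1)$, and put $\lambda=\frac14\log\log L$. Jensen's inequality, the Cauchy--Schwarz inequality, \eqref{harnack} and \eqref{apriori} give
\[
\pm\lambda\E_GH(\varphi)\leq\Lambda(G\pm\lambda\varphi)-\Lambda(G)\leq\tfrac12\Lambda(2G)+\tfrac12\Lambda(\pm2\lambda\varphi)=\bigO(\log L).
\]
By convexity of $\Lambda$, it follows that, for $|s|\leq\Gamma$,
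\begin{equation}\label{addshort}
\Lambda(G+s\varphi)\geq\Lambda(G)+s\E_GH(\varphi)\geq\Lambda(G)-\bigO\Big(\frac{\log L}{\log\log L}\Big).
\end{equation}

The first inequality in \eqref{fact} is negative association. For the second, we remove the blocks one at a time, starting from the highest level. Let $sf$ be the term being removed, let $\varphi$ be the cover of $f$, and let $G$ be the sum of the remaining terms. By (i) and (ii), $\varphi-f$ is nonnegative and its support is disjoint from that of $G$. Applying \eqref{submod} to $sf$, $s(\varphi-f)$ and $G$, we get
\[
\Lambda(sf+G)\geq\Lambda(sf)+\Lambda(s\varphi+G)-\Lambda(s\varphi).
\]
Here $\Lambda(s\varphi)=\bigO(\log\log L)$, so \eqref{addshort} yields \eqref{fact} after $2K$ steps. The last claim follows by adding the junctions one at a time, again by \eqref{addshort}.
\end{proof}

\subsection{The second moment}

For a block $f$, let $\sigma_f^2=\min_{|\gamma|\leq\Gamma}\Lambda_f''(\gamma)$. If $f$ is regular, then $\sigma_f^2\geq\sigma_\epsilon^2$.

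\begin{lemma}\label{lem:second}
Let $\mathcal P$ be a set of at least $\frac14B^{2K}$ good paths, and fix a sign. With probability at least $R^{-4}L^{-o(1)}$, some path in $\mathcal P$ satisfies
\[
\pm H(F)\geq\sum_f\sqrt{2\sigma_f^2\log R}-o(\log L).
\]
\end{lemma}

\begin{proof}
We treat the sign $+$. For the sign $-$, one replaces $H$ by $-H$ and increasing events by decreasing ones.

Let $f$ be a regular block. The function $\mathcal E(\gamma)=\gamma\Lambda_f'(\gamma)-\Lambda_f(\gamma)$ has derivative $\gamma\Lambda_f''(\gamma)$, so $\mathcal E(7)\geq\frac{49}{2}\sigma_\epsilon^2>\log B$. Define $\gamma_f\in(0,7)$ by $\mathcal E(\gamma_f)=\log B$, and set $t_f=\Lambda_f'(\gamma_f)$. Since $\Lambda_f''=\bigO(\log L)$ on $[0,8]$, $\gamma_f$ is bounded away from zero. From $\Lambda_f'(\gamma)\geq\sigma_f^2\gamma$ we get $\mathcal E'\leq\Lambda_f'\Lambda_f''/\sigma_f^2$, and hence
\begin{equation}\label{tf}
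t_f\geq\sqrt{2\sigma_f^2\log B}=\sqrt{2\sigma_f^2\log R}-\bigO(1).
\end{equation}
Let $\omega=(\log\log L)^{-1/2}$ and $\Delta=\omega^{1/2}\log L$. The event $A_f=\{H(f)\geq t_f-\Delta\}$ is increasing. By Markov's inequality for $e^{\gamma_fH(f)}$,
\begin{equation}\label{Af}
\PP(A_f)\leq B^{-1}e^{7\Delta}=B^{-1}L^{o(1)}.
\end{equation}
Let $Z$ be the number of paths in $\mathcal P$ for which all $2K$ events $A_f$ occur.

\smallskip\noindent\textit{First moment.}
Fix a good path and let $G=\sum_f\gamma_ff$. By \eqref{fact} and Taylor's formula,
\[
\E_Ge^{\pm\omega(H(f)-t_f)}=e^{\bigO(\omega^2\log L)}
\]
for each block $f$. So with $\PP_G$-probability $1-o(1)$, all blocks satisfy $|H(f)-t_f|\leq\Delta$. Undoing the tilt and using \eqref{fact} again, we obtain
\[
\PP\Big(\bigcap_fA_f\Big)\geq\frac12\exp\Big(\Lambda(G)-\sum_f\gamma_f(t_f+\Delta)\Big)=B^{-2K}L^{-o(1)} .
\]
Thus $\E Z\geq L^{-o(1)}$.

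\smallskip\noindent\textit{Second moment.}
Take two paths in $\mathcal P$. If their right strings first differ at the $k$-th digit, we keep the $k-1$ common right blocks and the $2(K-k)$ right blocks of level $>k$. There are at most $B^{k-1+2(K-k+1)}$ such pairs of strings. If the right strings coincide, we keep all $K$ right blocks. We do the same on the left. By (i) and (iii), the blocks that we keep have disjoint supports. Negative association and \eqref{Af} give
\[
\E Z^2\leq L^{o(1)}\Big(1+\sum_{k=1}^KB^{k-1+2(K-k+1)}B^{-(k-1)-2(K-k)}\Big)^2\leq R^4L^{o(1)} .
\]
Therefore $\PP(Z>0)\geq(\E Z)^2/\E Z^2\geq R^{-4}L^{-o(1)}$.

\smallskip\noindent\textit{Junctions.}
Let $\varphi$ be a junction of a good path, and let $\lambda=\frac14\log\log L$. By \eqref{harnack},
\[
\PP(H(\varphi)<-\Delta)\leq\exp(-\lambda\Delta+e^\lambda\log\log L).
\]
This decays faster than any power of $L$, while there are only $\bigO(L^2)$ junctions. So with probability at least $R^{-4}L^{-o(1)}$, some path in $\mathcal P$ has $H(F)\geq\sum_ft_f-4K\Delta$. We conclude by \eqref{tf}.
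\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We may assume that $\epsilon\leq\frac1{10}$. Set $V_0=200/\epsilon$. If some interval $I$ violates \eqref{V0}, we apply Lemma \ref{lem:large} with a sign for which $\pm\sum_{n\in I}(\E\eta_n-\mu_n)\geq0$.

Otherwise, we take $\Gamma=8$ and choose $S$ and $K$ as in \eqref{params}, with $K+3\geq10/\epsilon$. For one of the two signs, at least half of the good paths satisfy $\pm\sum_nF(n)(\E\eta_n-\mu_n)\geq0$. We apply Lemma \ref{lem:second} to these paths. With probability at least $L^{-4/(K+3)-o(1)}\geq L^{-\epsilon}$, one of them satisfies
\[
\pm\sum_nF(n)(\eta_n-\mu_n)\geq\Big(\frac2\pi\,\frac{K\sqrt{1-\epsilon}}{K+3}-o(1)\Big)\log L\geq\Big(\frac2\pi-\epsilon\Big)\log L .
\]
Since $F$ is an average of indicators of intervals, some interval satisfies the same inequality.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:stat} and \ref{thm:circle}}\label{sec:end}

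We will repeatedly use the following consequence of negative association. Let $E_1,\dots,E_n$ be events that depend on disjoint sets of coordinates and are all increasing or all decreasing. Then
\begin{equation}\label{amplify}
\PP(\text{no }E_j\text{ occurs})\leq\prod_j(1-\PP(E_j))\leq e^{-\sum_j\PP(E_j)}.
\end{equation}
When Theorem \ref{thm:finite} is applied in several disjoint windows, at least half of them share the same sign, and \eqref{amplify} applies to these.

\subsection{Proof of Theorem \ref{thm:main}}

By condition (2), $m(x+t)-m(x)\leq m(x+2t)-m(x+t)$ for $x>s_0$ and $t>0$. As $m$ is monotone, it is convex. After increasing $s_0$, which changes $m$ by a constant, we may assume that $m'(s_0)>0$. In particular $m(s)\to\infty$.

Fix a small $\epsilon>0$. Consider a large $s$ such that, with $m=m(s)$,
\begin{equation}\label{slow}
\log\frac{m'(s)}{m'(s_0)}\leq m^{\epsilon/2}.
\end{equation}
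Such $s$ exist arbitrarily far out. Indeed $\int^\infty m'/m^2<\infty$, so $m'\leq m^2$ outside a set of finite measure. Under the additional hypothesis for \eqref{main2}, every large $s$ satisfies \eqref{slow}.

Divide $(s_0,s]$ into $n=\lceil m^\epsilon\rceil$ windows with the same expected number of points. By \eqref{slow}, $\log m'$ increases by at most $2m^{-\epsilon/2}$ across at least half of them. Divide such a window into $L=\lceil2m/n\rceil$ cells of equal length, with counts $\eta_1,\dots,\eta_L$. Then $\E\eta_j=\frac12+o(1)$, uniformly in $j$. By condition (2), $(\eta_1,\dots,\eta_{L-1})$ is stochastically dominated by $(\eta_2,\dots,\eta_L)$. In a monotone coupling, the two vectors differ only if their sums do. Their total variation distance is thus at most
\[
\E\eta_L-\E\eta_1=\bigO(m^{-\epsilon/2})\leq L^{-\epsilon/4}.
\]

We apply Theorem \ref{thm:finite} in these windows, with $Q=[\frac14,\frac34]$, with $\epsilon/2$ in place of $\epsilon$, and with $\mu_j$ the increment of $\mu$ over the $j$-th cell. An increment of $N-\mu$ is at most $2\sup|N-\mu|$ in absolute value. So \eqref{amplify} gives, for some $c>0$,
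\begin{equation}\label{supN}
\PP\Big(\sup_{s_0\leq x\leq s}|N(x)-\mu(x)|<\Big(\frac1\pi-\epsilon\Big)\log m\Big)\leq e^{-cm^{\epsilon/2}}.
\end{equation}
Moreover $\Var(N(s)-N(s_0))\leq m$. Hence $\frac m2\leq N(s)-N(s_0)\leq\frac{3m}2$ with probability at least $1-\frac4m$.

Choose points $s_j$ satisfying \eqref{slow} with $m(s_j)\geq2^j$. By the Borel--Cantelli lemma, almost surely $X$ is infinite, $\log N(s_j)\sim\log m(s_j)$, and the event in \eqref{supN} occurs for only finitely many $s_j$. If $x_k\leq x<x_{k+1}$, then $N(x)=k$ and $\mu(x_k)\leq\mu(x)\leq\mu(x_{k+1})$. Therefore
\[
\sup_{s_0\leq x\leq s}|N(x)-\mu(x)|\leq C+\max_{k\leq N(s)+1}|\mu(x_k)-k|,
\]
with a finite random constant $C$. Letting $\epsilon\to0$ proves \eqref{main}. Under the additional hypothesis we can take $m(s_j)=2^j$, and \eqref{main2} follows by monotonicity of the maximum in $n$. \qed

\subsection{Proof of Theorem \ref{thm:circle}}

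Cut the circle into $2n$ equal arcs, each with expected count $\frac12$. For a small $\epsilon'>0$, group them into disjoint windows of $L=\lfloor n^{1-\epsilon'}\rfloor$ arcs. In each window \eqref{hyp} holds, with total variation distance zero. We apply Theorem \ref{thm:finite}, with $\epsilon'/2$ in place of $\epsilon$, and then \eqref{amplify}. With probability at least $1-e^{-n^c}$, the count in some arc differs from its mean by at least $(\frac2\pi-2\epsilon')\log n$.

On the other hand, suppose that $|\theta_j-\frac{2\pi j}{n}-\varphi|\leq(2-\epsilon)\frac{\log n}{n}$ for all $j$. Then the count in every arc is within $\frac{2-\epsilon}{\pi}\log n+1$ of its mean. It suffices to take $\epsilon'<\frac{\epsilon}{2\pi}$. \qed

\subsection{Proof of Theorem \ref{thm:stat}}

Here \eqref{hyp} holds with $Q=\{\rho\}$ and every $\delta$. So $\epsilon$, $\Gamma$ and $K$ can be chosen independently of each other. Write $V(n)=\Var h(n)$ and $\Psi_n(\gamma)=\log\E e^{\gamma h(n)}$. By \eqref{submod} and stationarity, $\Psi_{n+1}+\Psi_{n-1}\leq2\Psi_n$. A nonnegative concave sequence is nondecreasing, so $\Psi_n(\gamma)$ is nondecreasing in $n$. Letting $\gamma\to0$, we see that $V(n)$ is nondecreasing too.

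\paragraph{The lower bounds.}
As in the previous proof, $\PP(D(n)<(\frac2\pi-2\epsilon')\log n)\leq e^{-n^c}$ for large $n$. This gives the bound for $D(n)$.

Next, let $|\gamma|\leq\Gamma$. If $V(L)\geq e^\Gamma\log L$, then $\Psi_L(\gamma)\geq\frac{\gamma^2}{2}\log L$ by \eqref{harnack}. Otherwise \eqref{V0} holds with $V_0=e^\Gamma$, and we pick a good path. Its trapezoid $F$ is an average of indicators of intervals of length at most $L$. Convexity of $\Lambda$ and Lemma \ref{lem:fact} give
\begin{equation}\label{Psi}
\Psi_L(\gamma)\geq\Lambda(\gamma F)\geq\sum_f\Lambda_f(\gamma)-o(\log L)\geq K\sigma_\epsilon^2\gamma^2-o(\log L).
\end{equation}
We divide by $\log L$ and let $L\to\infty$, then $K\to\infty$ and $\epsilon\to0$. This is the bound for the exponential moments. The bound for the variance follows from \eqref{harnack} on letting $\gamma\to0$.

\paragraph{A remainder estimate.}
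Let $\kappa=\limsup_n\pi^2V(n)/\log n$. We know that $\kappa\geq1$, so (a) means that $\kappa=1$. Suppose that $\kappa<\infty$, and take $L=R^{K+3}$ with $R$ a large power of $2$. Then \eqref{V0} holds with $V_0=\kappa$. For a good path, let $I$ be the support of $F$, so that $|I|\geq\ell_0\geq R^{K+1}$, and set
\[
g=1_I-\sum_ff,\qquad 0\leq g\leq1 .
\]
The function $g$ is the sum of the junctions and of two end pieces. Each end piece is an average of indicators of (possibly empty) intervals of length at most $\ell_K\leq R^2$. Since $8<\pi^2$, for large $R$ we obtain
\begin{equation}\label{rem}
v_g\leq\Big(2\sqrt{V(R^2)}+2K\sqrt{\log\log L}\Big)^2\leq\kappa\log R .
\end{equation}

\paragraph{(a) implies (b).}
By \eqref{Psi} and \eqref{harnack}, $\sum_fv_f\leq e^{2\gamma}V(L)+o(\log L)$ for each fixed $\gamma\in(0,1)$. Hence $\sum_fv_f\leq(2K+6+o(1))\sigma_0^2$, and for large $R$
\[
\sum_f(v_f-\sigma_\epsilon^2)\leq(2K\epsilon+7)\sigma_0^2 .
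\]
Now fix $\gamma\in\R$ and $\theta\in(0,\frac12)$, and take $\Gamma\geq2|\gamma|$. We use convexity of $\Lambda$, followed by \eqref{fact}, the upper bound in \eqref{regular}, \eqref{harnack} and \eqref{rem}:
\begin{align*}
\Psi_{R^{K+1}}(\gamma)\leq\Lambda(\gamma1_I)&\leq(1-\theta)\Lambda\Big(\frac{\gamma}{1-\theta}\sum_ff\Big)+\theta\Lambda\Big(\frac\gamma\theta g\Big)\\
&\leq\frac{\gamma^2\sigma_0^2}{1-\theta}\big(K+e^\Gamma(2K\epsilon+7)\big)+e^{|\gamma|/\theta}\log R .
\end{align*}
Since $\Psi_n$ is monotone in $n$, it follows that
\[
\limsup_{n\to\infty}\frac{\Psi_n(\gamma)}{\log n}\leq\frac{\gamma^2}{2\pi^2}\,\frac{K+e^\Gamma(2K\epsilon+7)}{(1-\theta)(K+1)}+\frac{e^{|\gamma|/\theta}}{K+1}.
\]
We let $K\to\infty$, and then $\epsilon,\theta\to0$.

\paragraph{(b) implies (c).}
We use a union bound over intervals and Markov's inequality, as in \cite{CC}. With $\gamma=\pm2\pi$, this gives $\PP(D(n)\geq t\log n)\leq n^{4-2\pi t+o(1)}$. For $t>\frac2\pi$ these probabilities are summable along $n=2^j$. Since $D(n)$ is nondecreasing, $\limsup_n D(n)/\log n\leq\frac2\pi$ almost surely.

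\paragraph{(c) implies (a).}
Suppose first that $\kappa=\infty$. We apply Lemma \ref{lem:large} with $L=n$ and $\epsilon=\frac12$ to $n$ disjoint intervals of length $n$. By \eqref{amplify}, $D(n^2)/\log n\to\infty$ in probability along a subsequence. This contradicts (c).

Suppose next that $1<\kappa<\infty$, and take $\Gamma=8$. Since $V$ is monotone, for each $K$ there is a sequence of powers of two $R\to\infty$ along which $V(R^{K+1})\geq(2\kappa-o(1))(K+1)\sigma_0^2$. By negative association, $\Var H(\sum_ff)\leq\sum_fv_f$. The triangle inequality and \eqref{rem} now show that every good path satisfies
\[
\sum_fv_f\geq2\kappa\big(\sqrt{K+1}-\pi-o(1)\big)^2\sigma_0^2\geq(\kappa+1)K\sigma_0^2,
\]
provided that $K$ is large. Put $e_f=\frac12e^{-8}(v_f/\sigma_0^2-1)_+$. Then $\sum_fe_f\geq\frac12e^{-8}(\kappa-1)K$, and we fix $K$ so that this is at least $400$. By \eqref{regular}, $\sigma_f^2\geq\sigma_\epsilon^2(1+e_f)$. As $x\mapsto\sqrt{1+x}-1$ is subadditive,
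\[
\sum_f\sqrt{2\sigma_f^2\log R}\geq\sqrt{1-\epsilon}\,(2K+19)\frac{\log R}{\pi}\geq(2K+18)\frac{\log R}{\pi},
\]
once $\epsilon$ is small enough. By Lemma \ref{lem:second}, with probability at least $R^{-4-o(1)}$ some interval $I\subset(0,L]$ has $H(I)\geq\frac{2K+17}{\pi}\log R$. We apply \eqref{amplify} to $R^5$ disjoint windows of length $L$. With probability tending to one along our sequence,
\[
\frac{D(R^{K+8})}{\log R^{K+8}}\geq\frac{2K+17}{\pi(K+8)}>\frac2\pi .
\]
This again contradicts (c). Hence $\kappa=1$. \qed

\end{document}
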